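\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\PG{\mathsf{PG}}
\newcommand\herm{\mathsf{H}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hemisystems and line classes from the $E_8$ lattice]{Hemisystems and Cameron--Liebler Line Classes from the $E_8$ Lattice}
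\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B25 (primary), 51E12, 51E20, 14K25 (secondary)}
\keywords{Hemisystem, Cameron--Liebler line class, theta function, $E_8$ lattice}

\begin{abstract}
For every prime $p\equiv 3\pmod 4$ we construct a hemisystem of the Hermitian surface $\herm(3,p^2)$ admitting $2^4.A_5$. This settles the prime case of a problem of Bamberg, Giudici and Royle. For every odd prime $p=a^2+b^2$, the same method gives a Cameron--Liebler line class of $\PG(3,p)$ with parameter $(p^2+1)/2+a^2-b^2$. Both families come from a single theta function attached to the $E_8$ lattice.
\end{abstract}

\maketitle

\section{Introduction}

The Hermitian surface $\herm(3,q^2)$ has $q+1$ lines on each point, and a \emph{hemisystem} is a set of lines that contains exactly $(q+1)/2$ of them at every point. Such a set yields a partial quadrangle, a strongly regular graph and a cometric association scheme (see \cite{vDMM}). Segre \cite{Segre} proved that a nonempty proper set of lines covering all points equally often must be a hemisystem when $q$ is odd, and he found an example for $q=3$. The first infinite family is due to Cossidente and Penttila \cite{CP}. Further constructions were given by Bamberg, Giudici and Royle \cite{BGR1}, by Cossidente and Pavese \cite{CPav}, and by Korchm\'aros, Nagy and Speziali \cite{KNS}. All of these examples have an automorphism whose order is the characteristic of the field.

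From their computer searches, Bamberg, Giudici and Royle \cite[Section 4]{BGR2} predicted two more infinite families. The first admits a cyclic group of order $q^2-q+1$, and Bamberg, Lee, Momihara and Xiang \cite{BLMX} constructed it for $q\equiv3\pmod4$ by means of Gauss sums. The second admits the group $2^4.A_5$ in which $A_5$ is transitive on the nonidentity elements of $2^4$. It was observed for $q=3,7,11,19$, and \cite[Section 4.3]{BGR2} asks whether it exists for all $q\equiv 3\pmod 4$. This group does not grow with $q$, so it leaves about $q^4/960$ orbits of lines to choose from. We show that the family exists over all the relevant prime fields.

\begin{theorem}\label{main1}
For every prime $p\equiv3\pmod4$, there is a hemisystem of $\herm(3,p^2)$ admitting $2^4.A_5$. For $p\ge7$, the order of its full stabilizer divides $2^{11}\cdot3^2\cdot5$.
\end{theorem}

To our knowledge, this is the first infinite family of hemisystems of the Hermitian surface whose stabilizers have bounded order.

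At the other odd primes our construction produces a different object. A \emph{Cameron--Liebler line class} with \emph{parameter} $x$ is a set of lines of $\PG(3,q)$ having exactly $x$ lines in common with every spread \cite{CL}. The main problem about these classes is to decide which parameters occur. Up to complements, the nontrivial infinite families in the literature have parameter $(q^2+1)/2$ (first in \cite{BD}), $(q^2-1)/2$ \cite{DDMR,FMX}, or $(q+1)^2/3$ \cite{FMRXZ}.

\begin{theorem}\label{main2}
Let $p\equiv1\pmod4$ be a prime and write $p=a^2+b^2$ with $a,b\in\Z$. Then $\PG(3,p)$ has a Cameron--Liebler line class admitting $2^4.A_5$ with parameter
\[
x=\frac{p^2+1}{2}+a^2-b^2.
\]
\end{theorem}

For $p=5$ we recover the sporadic class with parameter $10$ of Gavrilyuk and Metsch \cite{GM}. For $p\ge13$ the parameters appear to be new. Thus Segre's hemisystem and the Gavrilyuk--Metsch class are the cases $p=3$ and $p=5$ of one construction. A close resemblance between the cyclotomic constructions of the two kinds of object was already pointed out in \cite{BLMX}.

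We regard $E_8$ as a Hermitian lattice of rank $4$ over $\Z[i]$. Reduction modulo a Gaussian prime above $p$ gives $\herm(3,p^2)$ if $p\equiv3\pmod4$, and $\PG(3,p)$ if $p\equiv 1\pmod 4$. In both cases each line determines a new lattice, which is again a copy of $E_8$ and so carries a copy of one particular theta function. The incidences of the geometry force linear relations among these copies. We prove that the coefficients attach a fourth root of unity to every line, and we select the lines labelled $1$ or $i$. The idea of reducing $E_8$ modulo $p$ and exploiting its uniqueness goes back to Conway, Kleidman and Wilson \cite{CKW}, who obtained ovoids of $\mathcal Q^+(7,p)$ from vectors of prescribed norm. As in their work, the method is limited to prime fields, and the problem of \cite{BGR2} remains open for proper prime powers.

Section \ref{sec:prelim} contains the background on theta functions, and Section \ref{sec:E8} introduces the function that we use. The hemisystems and the line classes are constructed in Sections \ref{sec:hemi} and \ref{sec:CL}. In Section \ref{sec:groups} we deal with their groups, which completes the proofs of both theorems, and we compare them with the known examples.

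\section{Preliminaries}\label{sec:prelim}

\subsection{Labelling lines by fourth roots of unity}
Let $\mu_4=\{\pm1,\pm i\}$. These are the only roots of unity in $\Q(i)$. Suppose that $\eps$ is a function from the lines of a geometry to $\mu_4$, and put
\[
\mathcal L(\eps):=\{\ell\colon \eps(\ell)\in\{1,i\}\}.
\]
The characteristic function of $\mathcal L(\eps)$ is $(1+\Re\eps+\Im\eps)/2$, which gives the following.

\begin{lemma}\label{lem:count}
If $\mathcal S$ is a set of lines and $y=\sum_{\ell\in\mathcal S}\eps(\ell)$ is real, then $|\mathcal L(\eps)\cap\mathcal S|=(|\mathcal S|+y)/2$.
\end{lemma}

\subsection{Lattices and theta functions}
On $\C^n$ put $h(z,w)=\sum_j z_j\overline{w_j}$, $|z|^2=h(z,z)$ and $\omega=\Im h$. A \emph{lattice} is the $\Z[i]$-span of a basis of $\C^n$. The dual of a lattice $\Lambda$ is
\[
\Lambda^*=\{y\colon h(y,\Lambda)\subseteq\Z[i]\}=\{y\colon \omega(y,\Lambda)\subseteq\Z\}.
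\]
We call $\Lambda$ \emph{integral} if $\Lambda\subseteq\Lambda^*$, \emph{unimodular} if $\Lambda=\Lambda^*$, and \emph{even} if $|x|^2\in2\Z$ for all $x\in\Lambda$. An integral lattice is unimodular exactly when its covolume is $1$. By a \emph{pair} $(\Lambda,\alpha)$ we mean an integral lattice with a map $\alpha\colon\Lambda\to\{\pm1\}$ such that
\[
\alpha(x+y)=\alpha(x)\alpha(y)(-1)^{\omega(x,y)}.
\]
Note that $\alpha(x)$ depends only on $x$ modulo $2\Lambda$.

For $x\in\C^n$, define an operator on entire functions by
\[
(U_xF)(z)=e^{\pi h(z,x)-\pi|x|^2/2}F(z-x).
\]
A direct calculation gives
\begin{equation}\label{eq:heis}
U_xU_y=e^{-\pi i\omega(x,y)}U_{x+y}=e^{-2\pi i\omega(x,y)}U_yU_x.
\end{equation}
Hence $x\mapsto\alpha(x)U_x$ is a homomorphism on $\Lambda$ for any pair $(\Lambda,\alpha)$. The entire functions fixed by all these operators form the space $T(\Lambda,\alpha)$ of \emph{theta functions}.

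\begin{result}[{\cite[Section 3.2]{BL}}]\label{res:dim}
The space $T(\Lambda,\alpha)$ has dimension $[\Lambda^*:\Lambda]^{1/2}$.
\end{result}

For $F,F'\in T(\Lambda,\alpha)$, the function $F(z)\overline{F'(z)}e^{-\pi|z|^2}$ is $\Lambda$-periodic, and we let $\la F,F'\ra$ be its mean value. This inner product is unchanged on passing to a sublattice, and it is preserved by every $U_x$. For a unitary matrix $g$, put $g(\Lambda,\alpha)=(g\Lambda,\alpha\circ g^{-1})$. Then $F\mapsto F\circ g^{-1}$ is an isometry between the corresponding spaces of theta functions.

\subsection{The transformation formula}
Let $(\Lambda,\alpha)$ be a unimodular pair. Call a $\Z$-basis $a_1,\dots,a_n,b_1,\dots,b_n$ of $\Lambda$ \emph{standard} if
\[
\omega(a_j,a_k)=\omega(b_j,b_k)=0,\qquad \omega(b_j,a_k)=\delta_{jk},\qquad \alpha(a_j)=\alpha(b_j)=1.
\]
Such a basis exists exactly when $\alpha$ is an even theta characteristic. An odd characteristic has an odd theta function, so a standard basis exists whenever some $F\in T(\Lambda,\alpha)$ has $F(0)\ne0$. Let $A$ and $B$ be the complex matrices with columns $a_j$ and $b_j$. Then $\tau=A^{-1}B$ is symmetric, with positive definite imaginary part. Two standard bases differ by an element of the theta group $\Gamma_{1,2}$, and the eighth power of the functional equation of Riemann's theta function reads as follows.

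\begin{result}[{\cite[Chapter II, \S5]{Mum}}]\label{res:trans}
The number
\[
\Delta(\Lambda,\alpha):=\det(A)^{-4}\Big(\sum_{m\in\Z^n}e^{\pi i\,m^{\top}\tau m}\Big)^8
\]
does not depend on the choice of standard basis.
\end{result}

A unitary matrix $g$ carries standard bases to standard bases without changing $\tau$, so it multiplies $\Delta$ by $\det(g)^{-4}$. We will use Result \ref{res:trans} through the next theorem.

\begin{theorem}\label{thm:mult}
Let $(\Lambda,\alpha)$ be a unimodular pair, and let $F\in T(\Lambda,\alpha)$ satisfy $F(0)=1$. Let $(\Lambda',\alpha')=g(\Lambda,\alpha)$ with $g$ unitary. Suppose that $p\Lambda'\subseteq\Lambda$ for an odd prime $p$, and that $\alpha=\alpha'$ on $M:=\Lambda\cap\Lambda'$. Then the functions $\alpha'(x)U_xF$, $x\in\Lambda'/M$, are pairwise orthogonal, and
\[
\sum_{x\in\Lambda'/M}\alpha'(x)U_xF=c\cdot F\circ g^{-1},\qquad\text{where}\quad c^8=[\Lambda':M]^4\det(g)^{-4}.
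\]
\end{theorem}

\begin{proof}
The function $\alpha'(x)U_xF$ depends only on $x+M$. By \eqref{eq:heis} it is an eigenvector of $\alpha(\lambda)U_\lambda$ for each $\lambda\in\Lambda$, with eigenvalue $e^{-2\pi i\omega(\lambda,x)}$. Since $\Lambda^*=\Lambda$, different cosets give different characters of $\Lambda$, and orthogonality follows. The sum lies in $T(\Lambda',\alpha')$, which is spanned by $F\circ g^{-1}$. So $c$ exists, and comparing norms gives $|c|^2=[\Lambda':M]$. It remains to show that $c^8\det(g)^4$ is a positive real number.

Choose a standard basis of $\Lambda$, and let $X$ be the real span of $a_1,\dots,a_n$. Let $h_X$ be the symmetric $\C$-bilinear form on $\C^n$ that agrees with $h$ on $X$, and put $E(z)=e^{\pi h_X(z,z)/2}$. We have $h(z,y)=h_X(z,y)$ for $y\in X$, so $U_yE=E$ for such $y$. For arbitrary $y$, the restriction of $U_yE/E$ to $X$ is a constant multiple of the character $z\mapsto e^{2\pi i\omega(z,y)}$, and this character is trivial only if $y\in X$. Now define
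\[
\Theta:=\sum_{\lambda\in\Lambda/(\Lambda\cap X)}\alpha(\lambda)U_\lambda E.
\]
Using the representatives $\lambda=Bm$, $m\in\Z^n$, we find that
\[
\Theta(Aw)=E(Aw)\sum_{m\in\Z^n}e^{\pi i\,m^\top\tau m-2\pi i\,m^\top w}.
\]
Thus $\Theta$ is a nonzero element of $T(\Lambda,\alpha)$, and $\Theta(0)^8=\det(A)^4\Delta(\Lambda,\alpha)$.

For $x\in\Lambda'\cap X$ we have $\alpha'(x)=\alpha'(px)=\alpha(px)=1$. Extend a $\Z$-basis $a_1',\dots,a_n'$ of $\Lambda'\cap X$ to a symplectic basis of $\Lambda'$, and replace $b_j'$ by $b_j'+a_j'$ whenever $\alpha'(b_j')=-1$. This gives a standard basis of $\Lambda'$ with the same space $X$. Let $A'$ and $\Theta'$ be the corresponding matrix and theta function. Then
\begin{equation}\label{eq:k}
\sum_{x\in\Lambda'/M}\alpha'(x)U_x\Theta=k\Theta'
\end{equation}
for some $k\in\C$, and $c=k\Theta'(0)/\Theta(0)$. By Result \ref{res:trans},
\[
c^8\det(g)^4=k^8\big(\det A'/\det A\big)^4.
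\]
The quotient $\det A'/\det A$ is real, so it suffices to show that $k^4>0$.

Divide \eqref{eq:k} by $E$, restrict to $X$, and compare the constant terms of the two Fourier series. Let $Y$ be the subgroup of $\Lambda'/M$ formed by those $x$ for which $x+\lambda\in X$ for some $\lambda\in\Lambda$. Such a $\lambda$ is unique modulo $\Lambda\cap X$, and we obtain
\[
k=\sum_{x\in Y}\chi(x),\qquad \chi(x)=\alpha'(x)\alpha(\lambda)e^{-\pi i\omega(x,\lambda)}.
\]
Here $Y$ is a vector space over $\F_p$, the function $\chi$ is even, and $\chi(x+y)/(\chi(x)\chi(y))$ is multiplicative in each variable. As $p$ is odd, it follows that $\chi=e^{2\pi iQ/p}$ for a quadratic form $Q$ on $Y$. Diagonalizing $Q$ expresses $k$ as a power of $p$ times a product of quadratic Gauss sums of $\F_p$. Each of these has square $\pm p$, so $k^4>0$.
\end{proof}

\section{The source of both constructions: a theta function of $E_8$}\label{sec:E8}

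Let $(\Lambda,\alpha)$ be a pair in $\C^4$ such that $\Lambda$ is even and unimodular and $\alpha(ix)=\alpha(x)$ for all $x$. The function $\beta(x)=\alpha(x)(-1)^{|x|^2/2}$ satisfies
\[
\beta(x+y)=\beta(x)\beta(y)(-1)^{\Re h(x,y)+\Im h(x,y)},
\]
and taking $y=ix$ gives $\beta((1+i)x)=1$. Hence $\beta$ is a quadratic form, written multiplicatively, on $\Lambda/(1+i)\Lambda\cong\F_2^4$. Its polar form is the symplectic form $h$ modulo $1+i$. We call the pair \emph{elliptic} if $\beta$ is of elliptic type, that is, if $\beta=-1$ on ten of the sixteen classes.

Let $e_1,\dots,e_4$ be the usual basis of $\C^4$, and put $u=(1+i)/2$ and $s=(u,u,u,u)$. Define
\[
D:=\{x\in\Z[i]^4\colon |x|^2\in 2\Z\},\qquad \Lambda_0:=D\cup(s+D).
\]
This is the usual model of $E_8$. It is closed under multiplication by $i$, because $is=s-(1,1,1,1)$, so it is an even unimodular lattice in our sense. For $x\in D$ with coordinates $m_j+n_ji$, put
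\[
\alpha_0(x):=(-1)^{\sum_j m_jn_j},\qquad \alpha_0(x+s):=\alpha_0(x)(-1)^{\omega(x,s)}.
\]
Since $\alpha_0(2s)=1$, this defines a pair $(\Lambda_0,\alpha_0)$. The character $x\mapsto\alpha_0(ix)\alpha_0(x)$ is trivial on $D$ and at $s$, so $\alpha_0(ix)=\alpha_0(x)$ for all $x$.

\begin{result}[Iyanaga \cite{Iya}]\label{res:unique}
Any two even unimodular lattices in $\C^4$ are related by a unitary matrix.
\end{result}

\begin{lemma}\label{lem:unique}
The pair $(\Lambda_0,\alpha_0)$ is elliptic, and every elliptic pair equals $g(\Lambda_0,\alpha_0)$ for some unitary $g$.
\end{lemma}

\begin{proof}
Call $r\in\Lambda_0$ a \emph{root} if $|r|^2=2$. Let $C$ consist of the eight vectors
\[
0,\quad (1+i)e_1,\quad e_1+e_j,\quad e_1+ie_j\qquad(j=2,3,4).
\]
The difference of any two of them is a root, and $(1+i)\Lambda_0$ is a sublattice of $D$ without roots. So $C\cup(s-C)$ represents the sixteen classes of $\Lambda_0/(1+i)\Lambda_0$. On $C$, the form $\beta$ is $1$ at the first two vectors and $-1$ at the other six. On $s+D$, adding $(1+i)e_1$ changes the sign of $\beta$. Hence $\beta=-1$ on $6+4$ classes.

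Every nonzero vector $r$ of $C\cup(s-C)$ is a root. The reflections $x\mapsto x-h(x,r)r$ in these roots preserve $\Lambda_0$, and they induce all the symplectic transvections of $\Lambda_0/(1+i)\Lambda_0$. The transvections generate $\mathsf{Sp}(4,2)$, which is transitive on the elliptic quadratic forms with the given polar form. Since $\beta$ determines $\alpha$, the lemma now follows from Result \ref{res:unique}.
\end{proof}

Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Z[i]\subset\C$, with invariants $g_2\ne0$ and $g_3=0$. Put $\vartheta:=U_u\sigma/(U_u\sigma)(0)$, and define
\begin{equation}\label{eq:theta}
\theta(z):=\prod_{j=1}^4\vartheta(z_j)-\frac{g_2}{4}\prod_{j=1}^4\sigma(z_j).
\end{equation}

\begin{lemma}\label{lem:theta}
The function $\theta$ spans $T(\Lambda_0,\alpha_0)$, and $\theta(0)=1$. Moreover, $\theta=\sum_{k\ge0}g_2^k\Phi_k$, where $\Phi_k$ is a form of degree $4k$ with rational coefficients.
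\end{lemma}

\begin{proof}
For $\lambda=m+ni$, the quasi-periodicity of $\sigma$ for the square lattice says that $U_\lambda\sigma=(-1)^{mn+m+n}\sigma$. By \eqref{eq:heis}, $U_\lambda\vartheta=(-1)^{mn}\vartheta$. So $F(z):=\prod_j\vartheta(z_j)$ lies in $T(D,\alpha_0)$, and $F+U_sF$ lies in $T(\Lambda_0,\alpha_0)$.

The function $\vartheta^2/\sigma^2$ is elliptic. It has a double pole at $0$ with leading coefficient $1$, and a double zero at $u$. Also $\wp(u)=0$, because $\wp(iz)=-\wp(z)$. Hence $\vartheta^2=\sigma^2\wp$. As $U_u^2\sigma=U_{1+i}\sigma=-\sigma$, there is a constant $c$ with $U_u\vartheta=c\sigma$ and $U_u\sigma=-c^{-1}\vartheta$. Dividing these two equations and squaring gives $\wp(z-u)\wp(z)=c^4$. Letting $z\to0$ and using $\wp''=6\wp^2-g_2/2$, we get $c^4=-g_2/4$. Therefore $F+U_sF=\theta$, and clearly $\theta(0)=1$.

Finally, since $g_3=0$, both $\sigma(z)/z$ and $z^2\wp(z)$ are power series in $g_2z^4$ with rational coefficients and constant term $1$. The same then holds for $\vartheta=(\sigma^2\wp)^{1/2}$, and the last assertion follows from \eqref{eq:theta}.
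\end{proof}

\begin{remark}
The abelian variety $\C^4/\Lambda_0$ was studied by Varley \cite{Var}, and the description of its $i$-invariant theta characteristics by quadratic forms is discussed in \cite{Bea}. The form $48\Phi_1=z_1^4+z_2^4+z_3^4+z_4^4-12z_1z_2z_3z_4$ is Maschke's quartic.
\end{remark}

From now on we scale the inner product by a fixed constant so that $\la\theta,\theta\ra=1$.

\begin{theorem}\label{thm:copies}
Fix an odd positive integer $N$. Let $\Lambda$ be a unimodular lattice with $\sqrt N\Lambda\subseteq\Lambda_0$, and put $\alpha(x)=\alpha_0(\sqrt N x)$ for $x\in\Lambda$.
\begin{enumerate}[(i)]
\item We have $(\Lambda,\alpha)=g(\Lambda_0,\alpha_0)$ for some unitary $g$. Thus $\theta_\Lambda:=\theta\circ g^{-1}$ is the unique element of $T(\Lambda,\alpha)$ with value $1$ at the origin. It is an even function of norm $1$.
\item Suppose that the functions $\theta_\Lambda$ of finitely many such lattices satisfy a nontrivial linear relation which is unique up to a scalar. Then the ratios of its nonzero coefficients lie in $\Q(i)$.
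\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying an integer by $N$ does not change its parity. Hence $\Lambda$ is even, $(\Lambda,\alpha)$ is a pair with $\alpha(ix)=\alpha(x)$, and the map $x\mapsto\sqrt Nx$ preserves $\beta$. The index $[\Lambda_0:\sqrt N\Lambda]=N^4$ is odd, so this map induces a bijection from $\Lambda/(1+i)\Lambda$ to $\Lambda_0/(1+i)\Lambda_0$. Therefore $(\Lambda,\alpha)$ is elliptic, and Lemma \ref{lem:unique} gives (i).

The matrix $\sqrt Ng$ maps $\Lambda_0$ into itself, so its entries lie in $\Q(i)$. By Lemma \ref{lem:theta}, each $\Phi_k\circ g^{-1}$ has coefficients in $\Q(i)$. A linear relation among the functions $\theta_\Lambda$ is therefore a solution of a system of linear equations over $\Q(i)$. If the solution space has dimension one, it is spanned by a vector over $\Q(i)$.
\end{proof}

\section{New hemisystems of $\herm(3,p^2)$}\label{sec:hemi}

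Throughout this section, $p$ is a prime with $p\equiv3\pmod4$.

\subsection{Construction of the hemisystems}
We have $\Z[i]/p\Z[i]=\F_{p^2}$, and complex conjugation induces the Frobenius map. So $h$ induces a nondegenerate Hermitian form on $V:=\Lambda_0/p\Lambda_0\cong\F_{p^2}^4$. Its totally isotropic subspaces of dimensions $1$ and $2$ are the points and lines of $\herm(3,p^2)$. For two lines, put $d(\ell,\ell')=2-\dim(\ell\cap\ell')$.

Let $\tilde\ell$ be the preimage in $\Lambda_0$ of a line $\ell$. It has index $p^4$, and $h$ is divisible by $p$ on it. Hence $\Lambda_\ell:=p^{-1/2}\tilde\ell$ is unimodular. Let $\theta_\ell$ be its theta function, given by Theorem \ref{thm:copies} with $N=p$.

\begin{construction}\label{con:hemi}
Fix a line $\ell_0$ of $\herm(3,p^2)$. For each line $\ell$, define
\[
\eps(\ell):=\frac{(-p)^{d(\ell_0,\ell)}}{p^4}\sum_{x\in\tilde\ell/p\Lambda_0}\alpha_0(x)\,e^{-\pi|x|^2/(2p)}\,\theta_{\ell_0}(x/\sqrt p).
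\]
\end{construction}

We will see below that each summand depends only on $x$ modulo $p\Lambda_0$.

\begin{theorem}\label{thm:hemi}
The function $\eps$ of Construction \ref{con:hemi} takes its values in $\mu_4$, and $\mathcal L(\eps)$ is a hemisystem of $\herm(3,p^2)$.
\end{theorem}

\subsection{Computation of the labels}
For $x\in\Lambda_0$, put $R_x=\alpha_0(x)U_{x/\sqrt p}$. By \eqref{eq:heis},
\begin{equation}\label{eq:finheis}
R_xR_y=\psi(\omega(x,y))R_{x+y},
\end{equation}
where $\psi(t)=e^{\pi i(p-1)t/p}$ is a nontrivial additive character of $\F_p$. Let $T$ be the space of entire functions fixed by $R_x$ for all $x\in p\Lambda_0$. This is a space of theta functions for the lattice $\sqrt p\Lambda_0$, so $\dim T=p^4$ by Result \ref{res:dim}. Each $R_x$ acts unitarily on $T$, and its action depends only on the image of $x$ in $V$. If that image is nonzero, then \eqref{eq:finheis} shows that $R_x$ is conjugate to $\psi(1)R_x$, so $\Tr\,R_x=0$.

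For a line $\ell$, the operator
\[
\Pi_\ell:=p^{-4}\sum_{x\in\ell}R_x
\]
is the orthogonal projection of $T$ onto the common fixed space of the $R_x$ with $x\in\ell$, which is $\C\theta_\ell$. Put
\[
v_\ell:=(-p)^{d(\ell_0,\ell)}\,\Pi_\ell\theta_{\ell_0}.
\]
Construction \ref{con:hemi} says that $\eps(\ell)=v_\ell(0)$, and therefore
\begin{equation}\label{eq:v}
v_\ell=\eps(\ell)\theta_\ell .
\end{equation}

The next lemma is a calculation in the Weil representation of the finite unitary group (compare \cite{Ger}). It identifies the $v_\ell$ with the vectors that represent the lines in the smaller eigenspace of the concurrency graph.

\begin{lemma}\label{lem:gram}
For all lines $\ell$ and $\ell'$, we have $\la v_\ell,v_{\ell'}\ra=(-p)^{-d(\ell,\ell')}$.
\end{lemma}

\begin{proof}
First,
\[
|\la\theta_\ell,\theta_{\ell'}\ra|^2=\Tr(\Pi_\ell\Pi_{\ell'})=p^{-4}|\ell\cap\ell'|=p^{-2d(\ell,\ell')}.
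\]
So each $v_\ell$ is a unit vector, and the two sides of the assertion have the same absolute value. It is now enough to show that $\la v_\ell,v_{\ell'}\ra$ is an integral power of $-p$. Up to such a power, it equals
\[
\la\Pi_{\ell'}\Pi_\ell\theta_{\ell_0},\theta_{\ell_0}\ra=\Tr(\Pi_{\ell'}\Pi_\ell\Pi_{\ell_0})=p^{-8}\sum_{(x,y)\in Y}\psi(\omega(x,y)),
\]
where $Y=\{(x,y)\in\ell'\times\ell\colon x+y\in\ell_0\}$. For $(x,y),(x',y')\in Y$ we have
\[
0=h(x+y,x'+y')=h(x,y')+h(y,x').
\]
Hence $-i\,h(x,y')$ is a Hermitian form on the $\F_{p^2}$-space $Y$, and its value on the diagonal is $\omega(x,y)$. After diagonalizing this form, the sum over $Y$ becomes a product of sums $\sum_{\lambda\in\F_{p^2}}\psi(t\lambda^{p+1})$ with $t\in\F_p$. Such a sum equals $p^2$ if $t=0$, and $-p$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hemi}]
Let $P$ be a point. By Lemma \ref{lem:gram}, the Gram matrix of the $p+1$ vectors $v_\ell$ with $\ell\ni P$ has $1$ on the diagonal and $-1/p$ elsewhere. Its kernel is spanned by the all-ones vector. By \eqref{eq:v} we get the relation
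\begin{equation}\label{eq:pencil}
\sum_{\ell\ni P}\eps(\ell)\theta_\ell=0,
\end{equation}
and up to a scalar this is the only relation among these $p+1$ functions. Its coefficients have absolute value $1$. By Theorem \ref{thm:copies}(ii), the quotient $\zeta:=\eps(\ell')/\eps(\ell)$ lies in $\Q(i)$ for any two distinct lines $\ell,\ell'$ on $P$.

By Theorem \ref{thm:copies}(i), some unitary $g$ maps the pair belonging to $\ell$ onto the pair belonging to $\ell'$. The sublattices $\tilde\ell$ and $\tilde\ell'$ of $\Lambda_0$ both have elementary divisors $1,1,p,p$, so $\det g\in\mu_4$. The hypotheses of Theorem \ref{thm:mult} hold for these two pairs with $F=\theta_\ell$, the index being $p^2$. The sum in that theorem is
\[
p^2\Pi_{\ell'}\theta_\ell=p^2\eps(\ell)^{-1}\la v_\ell,v_{\ell'}\ra v_{\ell'}=-p\zeta\,\theta_{\ell'}.
\]
Hence $(-p\zeta)^8=p^8$. So $\zeta$ is a root of unity in $\Q(i)$, that is, $\zeta\in\mu_4$.

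Since $\eps(\ell_0)=1$ and the concurrency graph on lines is connected, all the values of $\eps$ lie in $\mu_4$. Evaluating \eqref{eq:pencil} at the origin gives $\sum_{\ell\ni P}\eps(\ell)=0$. By Lemma \ref{lem:count}, exactly $(p+1)/2$ lines on $P$ belong to $\mathcal L(\eps)$.
\end{proof}

\section{New Cameron--Liebler line classes of $\PG(3,p)$}\label{sec:CL}

In this section $p=a^2+b^2$ is a prime with $p\equiv1\pmod4$.

\subsection{Construction of the line classes}
Put $\varpi=a+bi$ and $\xi=\overline\varpi/\varpi$, so that $|\xi|=1$. We take $V:=\Lambda_0/\varpi\Lambda_0\cong\F_p^4$ as the underlying vector space of $\PG(3,p)$.

\begin{construction}\label{con:CL}
For $x\in\Lambda_0$, put $t(x):=\alpha_0(x)e^{-\pi|x|^2/2}\theta(\xi x)$. For each subspace $W$ of $V$, define
\[
t(W):=\sum_{x\in W}t(x),\qquad \eps(W):=\varpi^{-\dim W}\,t(W).
\]
\end{construction}

To see that $t$ is a function on $V$, we now write $R_x=\alpha_0(x)U_{\xi x}$. Then $R_xR_y=R_{x+y}$ and $t(x)=(R_x\theta)(0)$. Since $\varpi\equiv\overline\varpi\pmod 2$, we have $R_{\varpi y}=\alpha_0(\overline\varpi y)U_{\overline\varpi y}$ for $y\in\Lambda_0$, and this operator fixes $\theta$. So $R_x\theta$ depends only on the image of $x$ in $V$.

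\begin{theorem}\label{thm:CL}
The function $\eps$ of Construction \ref{con:CL} takes its values in $\mu_4$. The set of lines $\mathcal L(\eps)$ is a Cameron--Liebler line class with parameter $(p^2+1)/2+a^2-b^2$.
\end{theorem}

\subsection{Computation of the sums over subspaces}

\begin{lemma}\label{lem:W}
For every subspace $W$ of $V$, we have $\eps(W)\in\mu_4$.
\end{lemma}

\begin{proof}
Let $k=\dim W$, let $\tilde W$ be the preimage of $W$ in $\Lambda_0$, and put
\[
M_W:=\{y\in\Lambda_0\colon h(\tilde W,y)\subseteq\varpi\Z[i]\},\qquad \Lambda_W:=M_W+\xi\tilde W.
\]
The lattice $\Lambda_W$ is integral, and $p\Lambda_W\subseteq\Lambda_0$. Modulo $\varpi$, the form $h$ is a perfect pairing between $\Lambda_0/\varpi\Lambda_0$ and $\Lambda_0/\overline\varpi\Lambda_0$. Also, for $x\in\Lambda_0$ we have $\xi x\in\Lambda_0$ only when $x\in\varpi\Lambda_0$, and then $\xi x\in M_W$. It follows that
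\begin{equation}\label{eq:index}
\Lambda_W\cap\Lambda_0=M_W,\qquad \Lambda_0/M_W\cong(\Z[i]/\overline\varpi)^k,\qquad \Lambda_W/M_W\cong W\cong(\Z[i]/\varpi)^k.
\end{equation}
In particular, $\Lambda_W$ is unimodular, and Theorem \ref{thm:copies} applies to it with $N=p^2$. Let $\alpha$, $g$ and $\theta_W$ be given by that theorem. Then $\alpha=\alpha_0$ on $M_W$, and $\alpha(\xi x)=\alpha_0(\overline\varpi^2x)=\alpha_0(x)$ for $x\in\tilde W$. By \eqref{eq:index}, $\det g\in\xi^k\mu_4$. Theorem \ref{thm:mult} now gives
\[
F_W:=\sum_{x\in W}R_x\theta=t(W)\,\theta_W,\qquad t(W)^8=p^{4k}\xi^{-4k}=\varpi^{8k}.
\]
Thus $\eps(W)^8=1$, and it remains to show that $t(W)\in\Q(i)$.

Suppose that $k\ge2$, and let $P$ run over the $\nu=(p^k-1)/(p-1)$ points of $W$. Then $F_W=\sum_PF_P-(\nu-1)\theta$, that is,
\[
t(W)\theta_W-\sum_Pt(P)\theta_P+(\nu-1)\theta=0.
\]
The functions $R_x\theta$, $x\in W$, are orthonormal by Theorem \ref{thm:mult}. So $\theta$ and the $F_P$ are linearly independent, and the displayed relation is unique up to a scalar. Its last coefficient is a nonzero integer. By Theorem \ref{thm:copies}(ii), $t(W)$ and all the $t(P)$ lie in $\Q(i)$. This covers every nonzero subspace, and $t(0)=1$.
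\end{proof}

\begin{lemma}\label{lem:V}
We have $t(V)=\varpi^4$.
\end{lemma}

\begin{proof}
Let $I=\{m\in\Z\colon |m|<p/2\}$. The vectors $2y$ with $y\in I^4$ represent the elements of $V$, and $\alpha_0(2y)=1$. By \eqref{eq:theta},
\[
t(V)=\Big(\sum_{m\in I}e^{-2\pi m^2}\vartheta(2\xi m)\Big)^4-\frac{g_2}4\Big(\sum_{m\in I}e^{-2\pi m^2}\sigma(2\xi m)\Big)^4 .
\]
The second sum vanishes because $\sigma$ is odd. The first sum is $t(P)$ for the point $P=\la 2e_1\ra$, so it lies in $\varpi\mu_4$ by Lemma \ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CL}]
Let $\mathcal S$ be a spread. Its $p^2+1$ lines all contain the zero vector, and they partition the nonzero vectors of $V$. By Lemma \ref{lem:V},
\[
\sum_{\ell\in\mathcal S}\eps(\ell)=\varpi^{-2}\big(t(V)+p^2\big)=\varpi^2+\overline\varpi^2=2(a^2-b^2).
\]
The theorem follows from Lemmas \ref{lem:W} and \ref{lem:count}.
\end{proof}

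\begin{remark}
A similar count gives $\sum_{\ell\ni P}\eps(\ell)=\varpi^2+(p+1)\overline\varpi\,\eps(P)$. So the number $n$ of lines of the class through a point takes at most four values. For example, if $\varpi=3+2i$, then the parameter is $x=90$ and $n\in\{65,93,107,135\}$. Each of these values satisfies the necessary condition $\binom x2+n(n-x)\equiv0\pmod{p+1}$ of \cite{GM}.
\end{remark}

\section{The groups, and comparison with known examples}\label{sec:groups}

Let $G$ be the finite group of unitary matrices that preserve $(\Lambda_0,\alpha_0)$. Equivalently, $G$ consists of the unitary matrices that preserve $\Lambda_0$ and $\theta$. Its subgroup of scalars is $\mu_4$. Let $H$ be the irreducible group $4\circ2^{1+4}$ generated by $\mu_4$, the even sign changes, and the Klein four-group of coordinate permutations. Then $H/\mu_4\cong2^4$, and commutators define a symplectic form on this quotient.

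\begin{lemma}\label{lem:K}
There is a group $K$ with $H\trianglelefteq K\le G$ such that $K/H\cong A_5$ acts transitively on the nonidentity elements of $H/\mu_4$.
\end{lemma}

\begin{proof}
Let $G_1$ be the group of monomial matrices whose nonzero entries lie in $\mu_4$ and have product $1$. It preserves $\Lambda_0$. It also preserves $\theta$, since $\vartheta(iz)=\vartheta(z)$ and $\sigma(iz)=i\sigma(z)$. Let $\rho$ be the reflection in the root $s$, so that $\rho(z)=z-\frac12(\sum_jz_j)(1,1,1,1)$. As $\beta(s)=-1$, the transvection induced by $\rho$ preserves $\beta$. Hence $G_2:=\la G_1,\rho\ra$ is a subgroup of $G$.

The group $G_1$ normalizes $H$, and $[G_1:H]=24$. It has two orbits on the nonidentity elements of $H/\mu_4$, namely the three diagonal classes and the twelve others. The reflection $\rho$ commutes with coordinate permutations, and it conjugates each nonscalar even sign change to a nondiagonal element of $H$. So $G_2$ normalizes $H$ and is transitive on these fifteen elements.

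An element of $G_2$ acting trivially on $H/\mu_4$ induces an inner automorphism of $H$, and hence lies in $H$ by Schur's lemma. Thus $G_2/H$ is a subgroup of $\mathsf{Sp}(4,2)\cong S_6$ that is transitive on nonzero vectors and has order divisible by $120$. The possibilities are $\mathsf{\Gamma SL}(2,4)\cong S_5$, $A_6$ and $S_6$. Each of them contains the transitive subgroup $\mathsf{SL}(2,4)\cong A_5$.
\end{proof}

By Minkowski's lemma, $K$ acts faithfully on the reduction of $\Lambda_0$ modulo an odd Gaussian prime. So it induces the perfect group $K/\mu_4=2^4.A_5$ on the projective space. For $p\equiv3\pmod4$, this is the group described in \cite[Section 4.3]{BGR2}.

\begin{theorem}\label{thm:inv}
The sets of lines in Theorems \ref{thm:hemi} and \ref{thm:CL} are invariant under $K$.
\end{theorem}

\begin{proof}
In Construction \ref{con:CL}, we have $t(gx)=t(x)$ for all $g\in G$, which gives the assertion. In Construction \ref{con:hemi}, we have $\theta_{g\ell}=\theta_\ell\circ g^{-1}$, so that $\la\theta_{g\ell},\theta_{g\ell'}\ra=\la\theta_\ell,\theta_{\ell'}\ra$. By \eqref{eq:v} and Lemma \ref{lem:gram}, the quotient $\eps(g\ell)/\eps(\ell)$ is independent of $\ell$. As a function of $g$, it is a linear character of $G/\mu_4$. It is therefore trivial on the perfect group $K/\mu_4$.
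\end{proof}

This proves Theorem \ref{main2}. For the last assertion of Theorem \ref{main1}, we use the following consequence of the list of maximal subgroups of $\mathsf{SU}(4,p)$.

\begin{result}[{\cite[Tables 8.10 and 8.11]{BHR}}]\label{res:max}
Let $p\ge7$ be a prime, and let $M$ be a maximal subgroup of $\mathsf{SU}(4,p)$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $M$ is reducible, is imprimitive, or preserves a symplectic or quadratic form up to scalars;
\item the image of $M$ in $\mathsf{PSU}(4,p)$ is $A_7$ or $\mathsf{PSU}(4,2)$;
\item the image of $M$ in $\mathsf{PSU}(4,p)$ is $2^4.A_6$ or $2^4.S_6$.
\end{enumerate}
\end{result}

\begin{lemma}\label{lem:stab}
For $p\ge7$, the stabilizer in $\mathsf{P\Gamma U}(4,p)$ of the hemisystem of Theorem \ref{thm:hemi} has order dividing $2^{11}\cdot3^2\cdot5$.
\end{lemma}

\begin{proof}
We first show that $K$ is absolutely irreducible on the exterior square of $V$. As an $H$-module, this space is a sum of six linear characters $\chi$ with $\chi(iI)=-1$. For such a character, $y\mapsto\chi(y)y^2\in\{\pm I\}$ is a nondegenerate quadratic form on $H/\mu_4$. By the transitivity in Lemma \ref{lem:K}, the group $K$ does not fix $\chi$. So every orbit of $A_5$ on these characters has length at least $5$. Hence the six characters are distinct and form a single orbit, which proves the claim.

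The stabilizer of the hemisystem in $\mathsf{SU}(4,p)$ is a proper subgroup containing $K$. Let $M$ be a maximal subgroup that contains it. In case (i) of Result \ref{res:max}, no perfect subgroup of $M$ is absolutely irreducible on the exterior square. This is impossible, since $K=\mu_4K'$ with $K'$ perfect. In case (ii), $A_7$ has no subgroup of order $960$, and in the subgroups $2^4{:}A_5$ of $\mathsf{PSU}(4,2)$ the group $A_5$ has orbits of lengths $5$ and $10$ on the nonidentity elements of $2^4$. So case (iii) holds. The lemma follows, because $|2^4.S_6|=2^8\cdot3^2\cdot5$ and $\mathsf{PSU}(4,p)$ has index $8$ in $\mathsf{P\Gamma U}(4,p)$.
\end{proof}

Theorem \ref{main1} follows from Theorems \ref{thm:hemi} and \ref{thm:inv} and Lemma \ref{lem:stab}.

For $p=3$ we obtain Segre's hemisystem, since it is unique \cite{Segre}. Now let $p\ge7$. Our hemisystem has no automorphism of order $p$, so it is not equivalent to any of those in \cite{BGR1,CPav,CP,KNS}. The number $p^2-p+1$ is odd and is not divisible by $5$ or $9$, so it has a prime divisor greater than $5$. Hence our hemisystem is not equivalent to that of \cite{BLMX} either.

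For $p=5$ and $(a,b)=(1,2)$, Theorem \ref{main2} gives the parameter $10$. Gavrilyuk and Metsch \cite{GM} showed that such a class is unique up to projectivities and dualities, so it is their example. For $p\ge13$ we have
\[
1<|a^2-b^2|<p<\frac{p^2+1}2-\frac{(p+1)^2}3 .
\]
So our parameter differs from $(p^2\pm1)/2$ and $(p+1)^2/3$, and from the parameters of the complementary classes.

\section{Open problems}

The table below lists the first parameters given by Theorem \ref{main2}, with $a<b$.

\begin{center}
\begin{tabular}{c|c|c}
$p$&$(a,b)$&Parameter\\ \hline
5&$(1,2)$&10\\
13&$(2,3)$&80\\
17&$(1,4)$&130\\
29&$(2,5)$&400\\
37&$(1,6)$&650\\
41&$(4,5)$&832\\ \hline
\end{tabular}
\end{center}

Both constructions depend on Lemma \ref{lem:unique}, which forces all the normalized theta functions to have the same norm. To reach a field of order $p^f$ with $f>1$, one would replace $\Q$ by a larger totally real field. The lattices that arise are then no longer all isometric in general, and our argument breaks down. We therefore do not know whether the two families are peculiar to prime fields. What remains of the question in \cite[Section 4.3]{BGR2} is the following, whose first case is $q=27$.

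\begin{problem}
Let $q\equiv3\pmod4$ be a prime power that is not a prime. Does $\herm(3,q^2)$ have a hemisystem admitting $2^4.A_5$?
\end{problem}

\end{document}
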